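\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Exp}{\exp^{\ast}}

\begin{document}
\title[An elementary proof of Diamond's criterion]{An elementary proof of Diamond's $L^1$ criterion for Beurling generalized integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Diamond's $L^1$ criterion for the density of Beurling generalized integers from an inequality between Riesz means of convolution powers. The inequality is proved by a short induction, and the argument needs neither Fourier analysis nor complex analysis. We also give a direct proof, by classical Fourier analysis, of the extension of the criterion due to Debruyne and Vindas.
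\end{abstract}

\maketitle

\section{Introduction}

A system of Beurling generalized primes \cite{beurling,DZ} is a sequence of real numbers $1<p_1\leq p_2\leq\dots$ tending to infinity. The finite products of its terms, listed with multiplicity as $1=n_0<n_1\leq n_2\leq\dots$, are the generalized integers. We write
\[
N(x)=\sum_{n_k\leq x}1,\qquad \pi(x)=\sum_{p_k\leq x}1,\qquad \Pi(x)=\sum_{j=1}^{\infty}\frac{\pi(x^{1/j})}{j}.
\]

How close must the primes be to their classical distribution for the integers to have a density? The following answer was found by Diamond \cite{diamond1977} in 1977.

\begin{theorem}\label{main}
If
\begin{equation}\label{L1}
\int_{2}^{\infty}\left|\Pi(x)-\frac{x}{\log x}\right|\frac{\dd x}{x^{2}}<\infty,
\end{equation}
then $N(x)\sim ax$ for some $a>0$.
\end{theorem}

The proof also gives the known value of the density, namely
\begin{equation}\label{constant}
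\log a=\int_1^\infty\frac{\Pi(x)-\Pi_0(x)}{x^2}\,\dd x,
\qquad\text{where}\quad \Pi_0(x)=\int_1^x\frac{1-1/u}{\log u}\,\dd u .
\end{equation}

Diamond obtained the theorem by decomposing $\dd\Pi$ and iterating, and a simpler argument was requested in \cite[p.~76]{DZ}. Two have been supplied; see the recent survey \cite{vindas}. Both place a function built from the zeta function in the local Wiener algebra on the line $\Re e\,s=1$. Kahane \cite{kahane} then controls the growth of its local norms, inverts against Gaussians, and removes the smoothing. Debruyne and Vindas \cite{DV} use local pseudofunctions, the edge-of-the-wedge theorem, and a distributional Wiener--Ikehara theorem.

We show here that the positivity of $\dd\Pi$ can replace all of these tools. Keep the primes up to $X$ and use $\dd\Pi_0$ from there on. The resulting system plainly has a density. An analog for measures of the inequality $|e^{u}-e^{v}|\leq e^{v+|u-v|}-e^{v}$ shows that, for suitable large $X$, this change moves $\int_1^xN(u)\,\dd u/u$ by only a small multiple of $x$. Hence that integral is asymptotic to $ax$, and so is the monotone function $N$.

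The inequality is Lemma \ref{comparison}, and the proof of Theorem \ref{main} is complete at the end of Section \ref{proof}. In Section \ref{general} we observe that $\Pi_0$ may be replaced by any system with a density. We also give there a short separate proof of \cite[Thm.~4.1]{DV}, in which \eqref{L1} is weakened to a condition on the zeta function.

\section{Convolution machinery}\label{machinery}

We use the standard calculus of multiplicative convolution \cite[Chaps.~2 and~3]{DZ}. All measures are real, live on $[1,\infty)$, and have finite variation on bounded sets. The convolution $\mu\ast\nu$ is the image of $\mu\otimes\nu$ under $(u,v)\mapsto uv$. It is commutative and associative, and its unit is the point mass $\delta$ at $1$. We write $\mu^n$ for convolution powers, with $\mu^0=\delta$. The series $\Exp\mu=\sum_{n\geq0}\mu^n/n!$ converges in variation on bounded sets, and $\Exp(\mu+\nu)=\Exp\mu\ast\Exp\nu$. If $s$ is real and $t^{-s}$ is $|\mu|$-integrable, Fubini's theorem gives
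\begin{equation}\label{mass}
\int t^{-s}\,\dd(\Exp\mu)(t)=\exp\left(\int t^{-s}\,\dd\mu(t)\right),
\end{equation}
with absolute convergence on the left.

In this notation the Euler product reads
\begin{equation}\label{euler}
\dd N=\Exp(\dd\Pi).
\end{equation}
We only use \eqref{euler} and $\dd\Pi\geq0$, so from now on a number system is any pair $(\Pi,N)$ with these two properties, discrete or not. For $\Pi_0$ one has the familiar identity
\begin{equation}\label{model}
\Exp(\dd\Pi_0)=\delta+\dd t.
\end{equation}
Indeed, $\int t^{-s}\,\dd\Pi_0(t)=\log(s/(s-1))$ for $s>1$ by Frullani's integral, so by \eqref{mass} both sides of \eqref{model} have Mellin transform $s/(s-1)$.

The Riesz mean of a measure $\mu$ is the function
\[
R[\mu](x)=\int_{1^-}^{x}\log\frac{x}{t}\,\dd\mu(t)=\int_1^x\mu([1,u])\,\frac{\dd u}{u},\qquad x\geq1 .
\]
Our first lemma is the well-known case of an absolutely convergent perturbation.

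\begin{lemma}\label{easy}
If $\int t^{-1}\,\dd|\tau|(t)<\infty$, then
\[
R[\Exp(\dd\Pi_0+\tau)](x)\sim x\exp\left(\int\frac{\dd\tau(t)}{t}\right).
\]
\end{lemma}

\begin{proof}
The measure \eqref{model} gives mass $y$ to $[1,y]$. Hence $\Exp(\dd\Pi_0)\ast\Exp\tau$ gives to $[1,x]$ the mass
\[
\int_{1^-}^{x}\frac{x}{t}\,\dd(\Exp\tau)(t)\sim x\exp\left(\int\frac{\dd\tau(t)}{t}\right),
\]
by \eqref{mass}. Now integrate against $\dd x/x$.
\end{proof}

Inequalities between Riesz means are understood to hold for all $x\geq1$. Since $R[\alpha\ast\lambda](x)=\int_{1^-}^xR[\alpha](x/t)\,\dd\lambda(t)$, they survive convolution with a non-negative measure:
\begin{equation}\label{order}
|R[\alpha]|\leq R[\gamma]\ \text{ and }\ \lambda\geq0\quad\Longrightarrow\quad |R[\alpha\ast\lambda]|\leq R[\gamma\ast\lambda].
\end{equation}
The next lemma carries this over to exponentials. It is a two-sided relative of a fact from risk theory, that the stop-loss order is preserved by convolution and by forming compound distributions \cite{BGGS}; see \cite{RR} for related distance estimates.

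\begin{lemma}\label{comparison}
Let $\mu,\nu,\rho$ be non-negative measures with $|R[\mu-\nu]|\leq R[\rho]$. Then
\[
|R[\Exp\mu-\Exp\nu]|\leq R[\Exp(\nu+\rho)-\Exp\nu].
\]
\end{lemma}

\begin{proof}
Put $\alpha_n=\mu^n-\nu^n$ and $\gamma_n=(\nu+\rho)^n-\nu^n$, and note that $\gamma_n\geq0$. It suffices to prove $|R[\alpha_n]|\leq R[\gamma_n]$, since we may then divide by $n!$ and sum. Both sides vanish for $n=0$. If the inequality holds for $n$, then
\begin{align*}
|R[\alpha_{n+1}]|&=|R[\alpha_n\ast\mu+(\mu-\nu)\ast\nu^n]|\\
&\leq R[\gamma_n\ast\mu+\rho\ast\nu^n]\\
&\leq R[\gamma_n\ast(\nu+\rho)+\rho\ast\nu^n]=R[\gamma_{n+1}].
\end{align*}
The first inequality is \eqref{order} with $\lambda=\mu$ and with $\lambda=\nu^n$. The second is \eqref{order} with $\lambda=\gamma_n$, applied to $0\leq R[\mu]\leq R[\nu+\rho]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $E=\Pi-\Pi_0$. As $\Pi_0(x)=x/\log x+O(x/\log^2x)$, condition \eqref{L1} says that
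\begin{equation}\label{EL1}
\int_1^\infty|E(u)|\,\frac{\dd u}{u^2}<\infty .
\end{equation}
Define $a>0$ by \eqref{constant}. We first show that $N_1(x):=R[\dd N](x)=\int_1^xN(u)\,\dd u/u$ is asymptotic to $ax$.

Fix $X\geq e$. Let $\nu$ be the non-negative measure equal to $\dd\Pi$ on $[1,X]$ and to $\dd\Pi_0$ on $(X,\infty)$. The function $D(u)=(\dd\Pi-\nu)([1,u])$ vanishes for $u\leq X$ and equals $E(u)-E(X)$ for $u>X$. Set
\[
\dd\rho(t)=|D(et)|\,\frac{\dd t}{t},\qquad t\geq1.
\]
Then $|R[\dd\Pi-\nu]|\leq R[\rho]$. Indeed, the left side vanishes for $x\leq e$, while for $x>e$
\[
|R[\dd\Pi-\nu](x)|\leq\int_e^x|D(u)|\,\frac{\dd u}{u}=\rho([1,x/e])\leq R[\rho](x),
\]
because $\log(x/t)\geq1$ when $t\leq x/e$. Lemma \ref{comparison} and \eqref{euler} now give
\begin{equation}\label{sandwich}
|N_1-R[\Exp\nu]|\leq R[\Exp(\nu+\rho)]-R[\Exp\nu].
\end{equation}

To evaluate these Riesz means, note that $\nu-\dd\Pi_0$ is the restriction of $\dd E$ to $[1,X]$, and define $a_X$ and $\varepsilon_X$ by
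\begin{align*}
\log a_X&=\int_{1^-}^X\frac{\dd E(t)}{t}=\frac{E(X)}{X}+\int_1^XE(u)\,\frac{\dd u}{u^2},\\
\varepsilon_X&=\int\frac{\dd\rho(t)}{t}=e\int_X^\infty|D(u)|\,\frac{\dd u}{u^2}
\leq e\,\frac{|E(X)|}{X}+e\int_X^\infty|E(u)|\,\frac{\dd u}{u^2}.
\end{align*}
By Lemma \ref{easy}, $R[\Exp\nu](x)\sim a_Xx$ and $R[\Exp(\nu+\rho)](x)\sim a_Xe^{\varepsilon_X}x$. Thus \eqref{sandwich} yields
\[
\limsup_{x\to\infty}\left|\frac{N_1(x)}{x}-a_X\right|\leq a_X(e^{\varepsilon_X}-1).
\]
By \eqref{EL1} there is a sequence of values $X\to\infty$ on which $E(X)/X\to0$. Along it $a_X\to a$ and $\varepsilon_X\to0$. Therefore $N_1(x)\sim ax$.

Finally, $N$ is non-decreasing, so for $x\geq c>1$
\[
\frac{N_1(x)-N_1(x/c)}{x\log c}\leq\frac{N(x)}{x}\leq\frac{N_1(cx)-N_1(x)}{x\log c}.
\]
As $x\to\infty$, the outer terms tend to $a(1-1/c)/\log c$ and $a(c-1)/\log c$. Letting $c\to1^+$, we obtain $N(x)\sim ax$. \qed

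\section{Generalizations of Theorem \ref{main}}\label{general}

The same proof shows that having a density is stable under $L^1$ perturbations of any number system.

\begin{theorem}\label{stable}
Let $(\Pi,N)$ and $(\widetilde\Pi,\widetilde N)$ be number systems such that $\widetilde N(x)\sim\tilde ax$, with $\tilde a>0$, and $\int_1^\infty|\Pi(x)-\widetilde\Pi(x)|\,x^{-2}\,\dd x<\infty$. Then
\[
N(x)\sim\tilde a\,x\exp\left(\int_1^\infty\frac{\Pi(u)-\widetilde\Pi(u)}{u^2}\,\dd u\right).
\]
\end{theorem}

\begin{proof}
Let $\tau$ be as in Lemma \ref{easy}. Since $\widetilde N(y)/y$ is bounded, dominated convergence and \eqref{mass} give
\[
\frac1x\int_{1^-}^x\widetilde N(x/t)\,\dd(\Exp\tau)(t)\longrightarrow\tilde a\exp\left(\int\frac{\dd\tau(t)}{t}\right).
\]
So Lemma \ref{easy} holds for $\widetilde\Pi$ in place of $\Pi_0$, with an extra factor $\tilde a$. Section \ref{proof} used nothing about $\Pi_0$ except that lemma, \eqref{EL1}, and $\dd\Pi_0\geq0$. It therefore applies to $E=\Pi-\widetilde\Pi$, with $a$ and $a_X$ multiplied by $\tilde a$.
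\end{proof}

We turn to the extension found by Debruyne and Vindas. Its hypotheses concern $\zeta(s)=\int_{1^-}^\infty x^{-s}\,\dd N(x)$ and are themselves stated in terms of the Fourier transform $\hat\varphi(t)=\int_{-\infty}^{\infty}e^{-itu}\varphi(u)\,\dd u$. Let $A=\{\hat g:g\in L^1(\mathbb R)\}$ be the Wiener algebra, a Banach algebra containing $C_c^\infty(\mathbb R)$. Let $U\subseteq\mathbb R$ be open. A function $L$ analytic on $\Re e\,s>1$ has \emph{$A_{loc}$-boundary behavior} on $1+iU$ if it extends continuously to this set and $\chi(t)L(1+it)\in A$ for all $\chi\in C_c^\infty(U)$.\footnote{In \cite{DV} the boundary value is taken in the sense of distributions. The two definitions agree, by the following standard argument, which is also used there. Suppose that the distributional boundary value equals $\hat g$ on an open interval $V$, with $g\in L^1(\mathbb R)$. Then $L(s)-\int_0^\infty g(u)e^{(1-s)u}\,\dd u$, on $\Re e\,s>1$, and $\int_{-\infty}^0g(u)e^{(1-s)u}\,\dd u$, on $\Re e\,s<1$, have the same distributional boundary value on $1+iV$. Two analytic functions with this property continue each other across the segment \cite[Thm.~B]{rudin}. Hence $L$ is continuous up to $1+iV$.}

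\begin{theorem}[{\cite[Thm.~4.1]{DV}}]\label{DVth}
Let $\zeta(s)$ converge for $\Re e\,s>1$. Let $0<\eta<t_1<t_2<\dots$ have no finite accumulation point, and let $\beta_1,\beta_2,\ldots>-1$. Assume that
\begin{itemize}
\item[(a)] $L(s)=\log\zeta(s)+\log(s-1)$ has $A_{loc}$-boundary behavior on $1+i(-\eta,\eta)$;
\item[(b)] for every $T>0$ there is $K_T$ such that, when $\eta/2<t<T$ and $1<\sigma<2$,
\[
\log|\zeta(\sigma+it)|\leq K_T+\sum_{t_n<T}\beta_n\log|\sigma-1+i(t-t_n)|.
\]
\end{itemize}
Then $N(x)\sim ax$, where $a=e^{L(1)}>0$.
\end{theorem}

No pseudofunctions are needed here either. We follow the classical proof of the Wiener--Ikehara theorem and remove the singularity at $s=1$ by differentiating, a device taken from Kahane \cite{kahane}. In this proof $\ast$ is additive convolution on $\mathbb R$.

\begin{proof}
Put $f(u)=e^{-u}N(e^u)$, which vanishes for $u<0$, and $G(s)=(s-1)\zeta(s)/s=e^{L(s)}/s$. By (a), $\zeta(\sigma)=O(1/(\sigma-1))$ as $\sigma\to1^+$. Taking $\sigma=1+1/\log x$ in $N(x)\leq x^\sigma\zeta(\sigma)$ shows that $f(u)=O(1+|u|)$. For $\varepsilon>0$, the Fourier transform of $e^{-\varepsilon u}f(u)$ is $\zeta(s)/s$ at $s=1+\varepsilon+it$. So for every Schwartz function $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R)$,
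\begin{equation}\label{inversion}
(\varphi\ast f)(u)=\lim_{\varepsilon\to0^+}\frac1{2\pi}\int_{-\infty}^\infty\hat\varphi(t)\,\frac{\zeta(1+\varepsilon+it)}{1+\varepsilon+it}\,e^{iut}\,\dd t .
\end{equation}
We claim that
\begin{equation}\label{smooth}
\lim_{u\to\infty}(\varphi\ast f)(u)=a\hat\varphi(0).
\end{equation}
By a partition of unity, we may suppose that $\hat\varphi$ is supported either in $|t|<\eta$ or in $\eta/2<|t|<T$ for some $T$.

In the first case, apply \eqref{inversion} to $\varphi'$. Since $it/(\varepsilon+it)\to1$ boundedly for $t\neq0$,
\[
(\varphi\ast f)'(u)=\frac1{2\pi}\int_{-\infty}^\infty\hat\varphi(t)G(1+it)e^{iut}\,\dd t .
\]
If $\chi\in C_c^\infty(-\eta,\eta)$ equals $1$ on the support of $\hat\varphi$, then
\[
\hat\varphi(t)G(1+it)=\sum_{n=0}^\infty\frac{\hat\varphi(t)}{1+it}\,\frac{(\chi(t)L(1+it))^n}{n!},
\]
and this series converges in $A$. Hence $(\varphi\ast f)'$ is integrable, with integral $\hat\varphi(0)G(1)=a\hat\varphi(0)$. As $(\varphi\ast f)(u)\to0$ when $u\to-\infty$, we get \eqref{smooth}.

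In the second case, (b) and conjugation bound the quotient in \eqref{inversion}, on the support of $\hat\varphi$ and for $\varepsilon<1$, by a constant times the locally integrable function
\[
H(t)=\prod_{t_n<T}\bigl||t|-t_n\bigr|^{\min(\beta_n,0)}.
\]
Divided by $H$, the quotient thus has a weak$^\ast$ limit $w$ in $L^\infty(\operatorname{supp}\hat\varphi)$ along some sequence $\varepsilon\to0^+$. So $\varphi\ast f$ is the inverse Fourier transform of the integrable function $\hat\varphi Hw$. Since $\hat\varphi(0)=0$, the Riemann--Lebesgue lemma gives \eqref{smooth}.

It remains to remove $\varphi$. Given $0<h<1$, choose $\varphi\geq0$ with $\hat\varphi\in C_c^\infty(\mathbb R)$, total mass $1$, and mass at most $h$ outside $[-h,h]$. A normalized dilate of $|\psi|^2$, where $0\neq\hat\psi\in C_c^\infty(\mathbb R)$, will do. Because $e^uf(u)$ is non-negative and non-decreasing,
\[
(\varphi\ast f)(u+h)\geq(1-h)e^{-2h}f(u).
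\]
By \eqref{smooth}, $f$ is therefore bounded, and letting $h\to0$ gives $\limsup_{u\to\infty}f(u)\leq a$. In the same way,
\[
(\varphi\ast f)(u-h)\leq e^{2h}f(u)+h\sup f,
\]
which gives $\liminf_{u\to\infty}f(u)\geq a$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{beurling} A.~Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es}, Acta Math. \textbf{68} (1937), 255--291.

\bibitem{BGGS} H.~B\"uhlmann, B.~Gagliardi, H.~U.~Gerber, E.~Straub, \emph{Some inequalities for stop-loss premiums}, ASTIN Bull. \textbf{9} (1977), 75--83.

\bibitem{DV} G.~Debruyne, J.~Vindas, \emph{On Diamond's $L^1$ criterion for asymptotic density of Beurling generalized integers}, Michigan Math. J. \textbf{68} (2019), 211--223; arXiv:1704.03771.

\bibitem{diamond1977} H.~G.~Diamond, \emph{When do Beurling generalized integers have a density?}, J. Reine Angew. Math. \textbf{295} (1977), 22--39.

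\bibitem{DZ} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers}, Mathematical Surveys and Monographs 213, American Mathematical Society, Providence, RI, 2016.

\bibitem{kahane} J.-P.~Kahane, \emph{Conditions pour que les entiers de Beurling aient une densit\'e}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 681--692; arXiv:1611.04432.

\bibitem{RR} S.~T.~Rachev, L.~R\"uschendorf, \emph{Approximation of sums by compound Poisson distributions with respect to stop-loss distances}, Adv. in Appl. Probab. \textbf{22} (1990), 350--374.

\bibitem{rudin} W.~Rudin, \emph{Lectures on the edge-of-the-wedge theorem}, CBMS Regional Conference Series in Mathematics 6, American Mathematical Society, Providence, RI, 1971.

\bibitem{vindas} J.~Vindas, \emph{Kahane's work on Beurling primes}, preprint, arXiv:2612.42827.

\end{thebibliography}

\end{document}
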